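\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}
\newenvironment{proof}{\noindent{\it Proof\/}:}{\hfill$\Box$\par\medskip}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\X{\mathcal X}
\def\hgt{\mathop{\rm ht}}

\begin{document}

\title{\bf Tridiagonal matrices with integral eigenvectors;\\
the number of classes of a\\ $Q$-polynomial association scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ be a $Q$-polynomial association scheme with vertex set $X$, with $d$ classes, and with first multiplicity $m\geq 3$. Bannai and Ito conjectured, and Martin and Williford proved, that there are finitely many such schemes for each $m$. We prove the following three bounds.
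\begin{enumerate}
\item[(i)] $d<18\log_2|X|$.
\item[(ii)] $d<158\,m$.
\item[(iii)] $|X|<433^m$.
\end{enumerate}
The hypercubes show that each is optimal apart from the constant. Bounds (i) and (ii) are the duals of the diameter bounds of Pyber and Godsil for distance-regular graphs. We do not assume that $\X$ is $P$-polynomial, so only one of the two conditions that define a Leonard pair is available. We show that this one condition is enough: if a real irreducible tridiagonal matrix has a basis of eigenvectors with integer entries, then some of these entries are exponentially large. As applications we obtain lower bounds for the valencies, the multiplicities and the minimal angle of $\X$, and upper bounds for certain spherical designs. We close with some open problems.
\end{abstract}

\section{Introduction}

Our subject is a class of association schemes, which we define first. The standard reference is \cite{BI}. The symbol $\circ$ stands for the entrywise product of matrices. A tridiagonal matrix is {\it irreducible} if it has no zero on its subdiagonal or superdiagonal.

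\begin{definition}\rm
Let $X$ be a finite set and let $d\geq1$. An {\it association scheme} $\X$ on $X$ with $d$ {\it classes} consists of nonzero symmetric $(0,1)$-matrices $A_0=I,A_1,\ldots,A_d$, indexed by $X$, whose sum is the all-ones matrix $J$ and whose real span is closed under multiplication. This span has a basis of primitive idempotents $E_0=|X|^{-1}J,E_1,\ldots,E_d$. The row sum $k_i$ of $A_i$ is a {\it valency}, and the rank $m_j$ of $E_j$ is a {\it multiplicity}.
\end{definition}

\begin{definition}\label{def:Q}\rm
Define scalars $q^h_{1j}$ by
\begin{equation}\label{eq:krein}
E_1\circ E_j=|X|^{-1}\sum_{h=0}^d q^h_{1j}E_h \qquad\qquad (0\leq j\leq d).
\end{equation}
The scheme is {\it $Q$-polynomial}, for the given ordering of the $E_j$, if the matrix $(q^h_{1j})_{h,j}$ is irreducible tridiagonal. In this case $m=m_1$ is called the {\it first multiplicity}.
\end{definition}

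\noindent Dually, $\X$ is {\it $P$-polynomial} if multiplication by $A_1$ is irreducible tridiagonal in the basis $A_0,\ldots,A_d$. The $P$-polynomial schemes are the distance-regular graphs, and $d$ is the diameter.

\medskip\noindent
Here is some background. A {\it Leonard pair} consists of two linear transformations, each of which is irreducible tridiagonal in some eigenbasis of the other. A scheme that is both $P$- and $Q$-polynomial gives a Leonard pair, and its eigenvalues are then described by explicit formulas; see \cite{BI}, \cite{Ter}. A scheme that is only $Q$-polynomial has no such formulas. There are $Q$-polynomial schemes with arbitrarily many classes that are not $P$-polynomial \cite{MMW}, \cite{MoW}. Bannai and Ito conjectured that for primitive schemes with large $d$ the two properties are equivalent \cite{BI}.

\medskip\noindent
For distance-regular graphs the growth of $d$ is well understood. Godsil \cite{God} showed that $d\leq 3m-4$ if some eigenvalue has multiplicity $m\geq3$. Pyber \cite{Py} showed that $d\leq5\log_2|X|$ if the valency is at least $3$, and the constant was later improved in \cite{BHK}. Bang, Dubickas, Koolen and Moulton \cite{BDKM} proved the Bannai--Ito conjecture that there are finitely many distance-regular graphs of each valency $k\geq3$.

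\medskip\noindent
Much less is known on the $Q$-polynomial side. The arguments of Godsil and Pyber use paths in a graph, and they do not dualize. Martin and Williford \cite{MW} proved the dual Bannai--Ito conjecture: there are finitely many $Q$-polynomial schemes for each $m\geq3$. Their proof bounds a valency by a kissing number, which grows exponentially with $m$. To our knowledge no bound on $d$ that is subexponential in $m$ has appeared, and neither has a bound that is logarithmic in $|X|$.

\medskip\noindent
We now summarize the paper. Our main result gives the correct order of growth in each case.

\begin{theorem}\label{thm:main}
Let $\X$ be a $Q$-polynomial association scheme on $X$, with $d$ classes and first multiplicity $m\geq3$. Then
\[
{\rm(i)}\ \ d<18\log_2|X|,\qquad\quad
{\rm(ii)}\ \ d<158\,m,\qquad\quad
{\rm(iii)}\ \ |X|<433^m.
\]
If all eigenvalues of $A_0,\ldots,A_d$ are integers, then the constants $18$, $158$, $433$ may be replaced by $9$, $68$, $188$.
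\end{theorem}

\noindent The $d$-cube has $|X|=2^d$ and $m=d$, so only the constants can be improved. We do not claim that our constants are sharp. The hypothesis $m\geq3$ is needed because of the polygons.

\medskip\noindent
Part (i) comes from a stronger statement: any $n$ of the valencies have a geometric mean that is exponential in $n$ (Theorem \ref{thm:val}). This in turn comes from a theorem of linear algebra. Let $B$ be a real irreducible tridiagonal matrix, and take $n$ linearly independent eigenvectors whose entries are algebraic integers in a real number field of degree $f$. We show that some conjugate of some entry has absolute value at least
\[
\sqrt{2/n}\;\,2^{(n-8)/(9f)}
\]
(Theorem \ref{thm:eig}). For a $Q$-polynomial scheme with $m\geq3$ we have $f\leq2$ by \cite{MW}.

\medskip\noindent
The idea of the proof is as follows. The top entries of $N$ eigenvectors form a matrix whose determinant is essentially the Vandermonde determinant of the $N$ eigenvalues. We compute it once for $N$ consecutive eigenvalues, and once for $N$ eigenvalues taken in steps of three. On average the second is larger than the first by a factor exponential in $N^2$, wherever the eigenvalues lie. The first is a nonzero algebraic integer, so it cannot be very small. Hence the second is large, and so are the entries.

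\medskip\noindent
This argument has several precursors. The integrality of certain ratios formed from the distances of a few-distance set goes back to \cite{LRS}, and such ratios are identified with eigenvalues of a $Q$-polynomial scheme in \cite{KN}. Playing the integrality of an interpolation determinant against its size is a standard device in number theory; see \cite{BP}. Our comparison of Vandermonde determinants rests on Ptolemy's identity, in the cyclic form familiar from frieze patterns \cite{Cox}.

\medskip\noindent
Sections 2 and 3 attach a tridiagonal matrix to a $Q$-polynomial scheme and introduce two examples. Sections 4--6 contain the linear algebra. Theorem \ref{thm:main} is proved in Sections 7 and 8. Section 9 gives applications, and Section 10 lists open problems.

\section{The eigenmatrix and the splitting field}

Let $\X$ be an association scheme with $d$ classes. Define matrices $P,Q$, with rows and columns indexed by $0,1,\ldots,d$, by
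\[
A_i=\sum_{j=0}^dP_{ji}E_j,\qquad\qquad E_j=|X|^{-1}\sum_{i=0}^dQ_{ij}A_i.
\]
The matrix $P$ is invertible and is called the {\it eigenmatrix}. Its column $i$ lists the eigenvalues of $A_i$. Computing the trace of $A_iE_j$ in two ways gives
\begin{equation}\label{eq:PQ}
m_jP_{ji}=k_iQ_{ij}\qquad\qquad(0\leq i,j\leq d).
\end{equation}

\begin{lemma}\label{lem:int}
Each $P_{ji}$ is a real algebraic integer, and all of its conjugates have absolute value at most $k_i$.
\end{lemma}
\begin{proof}
The matrix $A_i$ is symmetric with integer entries. So $P_{ji}$ is a real algebraic integer, and its conjugates are also eigenvalues of $A_i$. The entries of $A_i$ are nonnegative and each row sums to $k_i$, so every eigenvalue has absolute value at most $k_i$.
\end{proof}

\begin{definition}\rm
The {\it splitting field} of $\X$ is the subfield of $\R$ generated by the entries of $P$.
\end{definition}

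\noindent The next result is the only nonelementary input to Theorem \ref{thm:main}. Its proof rests on Suzuki's work on multiple $Q$-polynomial orderings \cite{Suz}.

\begin{theorem}\label{thm:MW}{\rm\cite{MW}}
The splitting field of a $Q$-polynomial association scheme with first multiplicity $m\geq3$ has degree at most $2$ over $\Q$.
\end{theorem}

\section{The tridiagonal matrix of a $Q$-polynomial scheme}

We start with a standard fact. Matrices of size $d+1$ and their eigenvectors are indexed by $0,1,\ldots,d$.

\begin{lemma}\label{lem:poly}
Let $B$ be a real irreducible tridiagonal matrix of size $d+1$. There exist real polynomials $p_0,\ldots,p_d$, with $\deg p_j=j$, such that every eigenvector $v$ of $B$ with eigenvalue $x$ satisfies
\[
v_j=v_0\,p_j(x)\qquad\qquad(0\leq j\leq d).
\]
In particular $v_0\neq0$, and each eigenspace of $B$ has dimension $1$.
\end{lemma}
\begin{proof}
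Put $p_0=1$, and for $0\leq j\leq d-1$ define $p_{j+1}$ by
\[
B_{j,j+1}\,p_{j+1}(\lambda)=(\lambda-B_{jj})\,p_j(\lambda)-B_{j,j-1}\,p_{j-1}(\lambda),
\]
omitting the last term when $j=0$. This is possible since $B_{j,j+1}\neq0$. Rows $0,\ldots,d-1$ of the equation $Bv=xv$ give the same recurrence for the entries of $v$.
\end{proof}

\begin{definition}\label{def:B}\rm
Let $\X$ be $Q$-polynomial. Put $\theta^*_i=Q_{i1}$ for $0\leq i\leq d$. Let $B^*$ be the matrix with entries
\[
B^*_{jh}=m_h\,q^h_{1j}/m_j\qquad\qquad(0\leq j,h\leq d).
\]
By Definition \ref{def:Q}, the matrix $B^*$ is irreducible tridiagonal.
\end{definition}

\begin{lemma}\label{lem:cols}
For $0\leq i\leq d$, column $i$ of $P$ is an eigenvector of $B^*$ with eigenvalue $\theta^*_i$. The scalars $\theta^*_0,\ldots,\theta^*_d$ are distinct.
\end{lemma}
\begin{proof}
Comparing the coefficients of $A_i$ in (\ref{eq:krein}) gives $\theta^*_iQ_{ij}=\sum_hq^h_{1j}Q_{ih}$. By (\ref{eq:PQ}) this becomes $\theta^*_iP_{ji}=\sum_hB^*_{jh}P_{hi}$. The columns of $P$ are linearly independent, so their eigenvalues are distinct by Lemma \ref{lem:poly}.
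\end{proof}

\begin{note}\rm
Column $0$ of $P$ is the all-ones vector, so every row of $B^*$ sums to $\theta^*_0=m$. If $\X$ is also $P$-polynomial, then $B^*$ and ${\rm diag}(P_{01},\ldots,P_{d1})$ form a Leonard pair in the $TD$-$D$ canonical form of \cite{Ter}. We will make no use of the diagonal matrix.
\end{note}

\noindent We will return to the following two examples.

\begin{example}\label{ex:cube}\rm
For the $d$-cube, $|X|=2^d$, $m=d$, $k_i=\binom di$ and $\theta^*_i=d-2i$. The matrix $B^*$ has zero diagonal, subdiagonal $1,2,\ldots,d$ and superdiagonal $d,d-1,\ldots,1$. The entries of $P$ are values of Krawtchouk polynomials, and the splitting field is $\Q$.
\end{example}

\begin{example}\label{ex:gon}\rm
For the polygon on a prime number $p\geq5$ of vertices, $d=(p-1)/2$ and $m=2$. For $i\geq1$ we have $k_i=2$ and $P_{ji}=2\cos(2\pi ij/p)$. The splitting field has degree $d$.
\end{example}

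\section{An inequality for points on a line}

Throughout this section and the next, fix an integer $n\geq6$ and real numbers
\[
x_0<x_1<\cdots<x_{n-1}.
\]
Their subscripts are read modulo $n$.

\begin{definition}\rm
For $1\leq l\leq n-1$ put
\[
g_l=\Bigl(\,\prod_{i=0}^{n-1}|x_{i+l}-x_i|\Bigr)^{1/n}.
\]
Note that $g_l>0$ and $g_l=g_{n-l}$.
\end{definition}

\begin{lemma}\label{lem:ptol}
For positive integers $a,b$ with $2a+b\leq n-1$,
\[
g_{a+b}^2\;\geq\;g_a^2+g_b\,g_{2a+b}.
\]
\end{lemma}
\begin{proof}
Real numbers $p<q<r<s$ satisfy Ptolemy's identity
\[
|r-p|\,|s-q|=|q-p|\,|s-r|+|r-q|\,|s-p|.
\]
A cyclic shift of $p,q,r,s$ leaves this identity unchanged. For each $i$, the numbers $x_i,x_{i+a},x_{i+a+b},x_{i+2a+b}$ form a cyclic shift of a strictly increasing sequence. Therefore
\[
|x_{i+a+b}-x_i|\,|x_{i+2a+b}-x_{i+a}|=\alpha_i+\beta_i,
\]
where
\[
\alpha_i=|x_{i+a}-x_i|\,|x_{i+2a+b}-x_{i+a+b}|,\qquad
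\beta_i=|x_{i+a+b}-x_{i+a}|\,|x_{i+2a+b}-x_i|.
\]
As $i$ runs from $0$ to $n-1$, the geometric means of $\alpha_i+\beta_i$, $\alpha_i$, $\beta_i$ are $g_{a+b}^2$, $g_a^2$, $g_bg_{2a+b}$. By the inequality of arithmetic and geometric means,
\[
\frac{g_a^2}{g_{a+b}^2}+\frac{g_bg_{2a+b}}{g_{a+b}^2}
\;\leq\;\frac1n\sum_i\frac{\alpha_i}{\alpha_i+\beta_i}+\frac1n\sum_i\frac{\beta_i}{\alpha_i+\beta_i}=1.
\]
\end{proof}

\begin{lemma}\label{lem:g}
The following hold for positive integers $l,l'$.
\begin{enumerate}
\item[\rm(i)] If $l\leq l'\leq n-l$, then $g_{l'}\geq g_l$.
\item[\rm(ii)] If $l\leq n/4$, then $g_{3l}\geq g_l$.
\item[\rm(iii)] If $l\leq n/6$, then $g_{3l}\geq2g_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Lemma \ref{lem:ptol} with $a=1$ gives $g_r^2\geq g_{r-1}g_{r+1}$ for $2\leq r\leq n-2$. So $\log g_r$ is concave on $1\leq r\leq n-1$. It takes the same value at $l$ and at $n-l$, and hence at least that value in between.

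\noindent(ii) Apply (i) with $l'=3l$.

\noindent(iii) Put $y_r=g_{rl}/g_l$ for $1\leq r\leq5$. Then $y_1=1$. Also $y_5\geq1$ by (i), since $5l\leq n-l$. Lemma \ref{lem:ptol} with $a=l$ and $b=(r-1)l$ gives
\[
y_r^2\geq1+y_{r-1}y_{r+1}\qquad\qquad(r=2,3,4).
\]
The cases $r=2,4$ show that $y_2$ and $y_4$ are both at least $\sqrt{1+y_3}$. The case $r=3$ then gives $y_3^2\geq2+y_3$, so $y_3\geq2$.
\end{proof}

\section{Two families of Vandermonde products}

\begin{definition}\label{def:ST}\rm
Put $N=\lfloor n/4\rfloor+1$. For $0\leq s\leq n-1$ define the following sets of residues modulo $n$:
\[
S_s=\{s+a:0\leq a\leq N-1\},\qquad\quad T_s=\{s+3a:0\leq a\leq N-1\}.
\]
For a set $S$ of residues, let $V(S)$ be the product of $|x_i-x_{i'}|$ over the two-element subsets $\{i,i'\}$ of $S$.
\end{definition}

\noindent Since $3(N-1)<n$, each of the sets $S_s,T_s$ has $N$ elements. Every residue lies in exactly $N$ of the sets $S_s$ and in exactly $N$ of the sets $T_s$.

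\begin{proposition}\label{prop:vand}
With the above notation,
\[
\prod_{s=0}^{n-1}\frac{V(T_s)}{V(S_s)}\;\geq\;2^{\,nN(n-8)/9}.
\]
\end{proposition}
\begin{proof}
For $1\leq l\leq N-1$ there are $N-l$ pairs $0\leq a<a'\leq N-1$ with $a'-a=l$. As $s$ varies, each such pair contributes $g_l^n$ to $\prod_sV(S_s)$ and $g_{3l}^n$ to $\prod_sV(T_s)$. Hence the left side equals
\[
\prod_{l=1}^{N-1}(g_{3l}/g_l)^{n(N-l)}.
\]
Put $L=\lfloor n/6\rfloor$, so that $L\leq N-1\leq n/4$. By Lemma \ref{lem:g} every ratio $g_{3l}/g_l$ here is at least $1$, and those with $l\leq L$ are at least $2$. It remains to show that $\sum_{l=1}^L(N-l)\geq N(n-8)/9$. We have $N>n/4$ and $(n-5)/6\leq L\leq n/6$, so
\[
\frac1N\sum_{l=1}^L(N-l)=L\Bigl(1-\frac{L+1}{2N}\Bigr)
\geq\frac{n-5}{6}\Bigl(1-\frac{n+6}{3n}\Bigr)
=\frac{(n-5)(n-3)}{9n}>\frac{n-8}{9}.
\]
\end{proof}

\section{The integral eigenvectors of a tridiagonal matrix}

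\begin{definition}\rm
Let $v$ be a nonzero vector whose entries are algebraic integers. The {\it height} $\hgt(v)$ is the largest absolute value of a conjugate of an entry of $v$.
\end{definition}

\noindent The norm of a nonzero algebraic integer is a nonzero integer, so $\hgt(v)\geq1$.

\begin{theorem}\label{thm:eig}
Let $B$ be a real irreducible tridiagonal matrix, and let $\K$ be a subfield of $\R$ of finite degree $f$ over $\Q$. Let $n\geq2$, and let $v^{(0)},\ldots,v^{(n-1)}$ be linearly independent eigenvectors of $B$ whose entries are algebraic integers in $\K$. Then the geometric mean $h$ of their heights satisfies
\[
h\;\geq\;\sqrt{2/n}\;\,2^{(n-8)/(9f)}.
\]
\end{theorem}
\begin{proof}
For $2\leq n\leq5$ the right side is less than $1$, so assume $n\geq6$. The eigenvalue $x_i$ of $v^{(i)}$ is real, and the $x_i$ are distinct by Lemma \ref{lem:poly}. Renumber the vectors so that $x_0<\cdots<x_{n-1}$, and adopt the notation of Definition \ref{def:ST}. The size of $B$ is at least $n$, and $N\leq n/2$.

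For a set $S$ of $N$ residues, let $M(S)$ be the determinant of the matrix
\[
\bigl(v^{(i)}_j\bigr)_{0\leq j\leq N-1,\ i\in S},
\]
with the columns in increasing order. By Lemma \ref{lem:poly} we have $v^{(i)}_j=v^{(i)}_0p_j(x_i)$ with $v_0^{(i)}\neq0$ and $\deg p_j=j$. Row operations reduce the matrix $(p_j(x_i))$ to a Vandermonde matrix, so
\begin{equation}\label{eq:M}
|M(S)|=\kappa\,V(S)\prod_{i\in S}|v^{(i)}_0|.
\end{equation}
Here $\kappa>0$ is the absolute value of the product of the leading coefficients of $p_0,\ldots,p_{N-1}$. It does not depend on $S$. Define
\[
\mu=\prod_{s=0}^{n-1}M(S_s),\qquad\qquad\nu=\prod_{s=0}^{n-1}M(T_s).
\]
By (\ref{eq:M}), these are nonzero algebraic integers in $\K$. We estimate $|\nu/\mu|$ in two ways.

First, every residue lies in $N$ of the $S_s$ and in $N$ of the $T_s$. So when (\ref{eq:M}) is substituted into $|\nu/\mu|$, the factors $\kappa$ and $|v^{(i)}_0|$ all cancel. Proposition \ref{prop:vand} gives
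\begin{equation}\label{eq:low}
|\nu/\mu|\;\geq\;2^{\,nN(n-8)/9}.
\end{equation}

Second, let $\tau$ be an embedding of $\K$ into $\mathbb C$. Hadamard's inequality gives
\[
|\tau(M(S))|\leq\prod_{i\in S}\bigl(\sqrt N\,\hgt(v^{(i)})\bigr).
\]
Hence $|\tau(\mu)|$ and $|\tau(\nu)|$ are at most $H=(h\sqrt N)^{nN}$. The product of the $f$ numbers $\tau(\mu)$ is a nonzero integer, so $|\mu|\,H^{f-1}\geq1$. Therefore
\begin{equation}\label{eq:up}
|\nu/\mu|\;\leq\;H^f.
\end{equation}

Combining (\ref{eq:low}) and (\ref{eq:up}), we obtain $(h\sqrt N)^f\geq2^{(n-8)/9}$. The theorem follows since $N\leq n/2$.
\end{proof}

\begin{corollary}
Let $A,A^*$ be a Leonard pair on a real vector space of dimension $n\geq2$. Take a basis in which $A$ is irreducible tridiagonal, and a second basis in which $A$ is diagonal. If the transition matrix from the first basis to the second has integer entries, then one of these entries has absolute value at least $\sqrt{2/n}\;2^{(n-8)/9}$.
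\end{corollary}
\begin{proof}
The columns of the transition matrix are linearly independent eigenvectors of the tridiagonal matrix. Apply Theorem \ref{thm:eig} with $\K=\Q$.
\end{proof}

\noindent In Example \ref{ex:cube} the largest entry of $P$ is $\binom{d}{\lfloor d/2\rfloor}<2^d$, so exponential growth is the most one can assert. In Example \ref{ex:gon} all heights are at most $2$, so the dependence on $f$ cannot be removed.

\section{The valencies of a $Q$-polynomial scheme}

\begin{theorem}\label{thm:val}
Let $\X$ be a $Q$-polynomial association scheme with $d$ classes, whose splitting field has degree $f$. Let $S$ be a subset of $\{0,1,\ldots,d\}$ with $n\geq2$ elements. Then
\[
\Bigl(\,\prod_{i\in S}k_i\Bigr)^{1/n}\;\geq\;\sqrt{2/n}\;\,2^{(n-8)/(9f)}.
\]
If $m\geq3$, then the inequality holds with $9f$ replaced by $18$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cols}, the columns of $P$ indexed by $S$ are linearly independent eigenvectors of $B^*$. By Lemma \ref{lem:int}, their entries are algebraic integers in the splitting field, and column $i$ has height at most $k_i$. The inequality now follows from Theorem \ref{thm:eig}. The last assertion is trivial for $n\leq8$, and follows from Theorem \ref{thm:MW} for $n>8$.
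\end{proof}

\begin{corollary}\label{cor:X}
Let $\X$ and $f$ be as in Theorem \ref{thm:val}. Then
\[
|X|\;\geq\;\sqrt{2(d+1)}\;\,2^{(d-7)/(9f)}\;>\;2^{d/(9f)}.
\]
\end{corollary}
\begin{proof}
We have $|X|=k_0+\cdots+k_d$, which is at least $d+1$ times the geometric mean of the valencies. Theorem \ref{thm:val} with $n=d+1$ gives the first inequality. The second holds because $\sqrt{2(d+1)}\geq2>2^{7/(9f)}$.
\end{proof}

\section{The number of classes and the first multiplicity}

Let $\X$ be $Q$-polynomial. The matrix $|X|E_1/m$ is positive semidefinite of rank $m$, with all diagonal entries equal to $1$. So it is the Gram matrix of unit vectors $\hat y$ $(y\in X)$ that span $\R^m$. These vectors satisfy
\begin{equation}\label{eq:gram}
\langle\hat y,\hat z\rangle=\theta^*_i/m\qquad\mbox{whenever}\qquad(A_i)_{yz}=1.
\end{equation}
The following is a weak form of the absolute bound of \cite{DGS}. We include the short proof.

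\begin{lemma}\label{lem:abs}
We have $|X|\leq\binom{m+d}{m}\leq\bigl(e(1+d/m)\bigr)^m$.
\end{lemma}
\begin{proof}
For $y\in X$ consider the polynomial function
\[
F_y(\xi)=\prod_{i=1}^d\bigl(m\langle\xi,\hat y\rangle-\theta^*_i\bigr)\qquad\qquad(\xi\in\R^m).
\]
By (\ref{eq:gram}) and Lemma \ref{lem:cols}, $F_y(\hat z)\neq0$ exactly when $z=y$. So the $F_y$ are linearly independent. They have degree at most $d$, and the polynomials of degree at most $d$ in $m$ variables form a space of dimension $\binom{m+d}{m}$. The second inequality is the usual estimate $\binom{a}{m}\leq(ea/m)^m$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}\/}:
Let $f$ be the degree of the splitting field. Then $f\leq2$ by Theorem \ref{thm:MW}, and $f=1$ if all the eigenvalues are integers.

\noindent(i) Corollary \ref{cor:X} gives $d<9f\log_2|X|$.

\noindent(ii) Put $t=d/m$. Combining (i) with Lemma \ref{lem:abs} gives
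\[
t<9f\log_2\bigl(e(1+t)\bigr).
\]
For $f\leq2$, the left side minus the right side is an increasing function of $t$ on $t\geq26$. Moreover
\[
18\log_2(159e)<158,\qquad\qquad9\log_2(69e)<68.
\]
So $t<158$ in all cases, and $t<68$ if $f=1$.

\noindent(iii) Substitute these bounds on $t$ into Lemma \ref{lem:abs}, and use $159e<433$ and $69e<188$.
\hfill$\Box$

\medskip\noindent
By Example \ref{ex:cube}, none of the three bounds holds with a function of smaller order on the right. By Example \ref{ex:gon}, all three fail for $m=2$.

\section{Multiplicities, angles and spherical designs}

We give three applications. In the first two, $\X$ is a $Q$-polynomial scheme with $d$ classes and $m\geq3$.

\medskip\noindent
Greaves and Zhu \cite{GZ} recently proved that the multiplicities of every $Q$-polynomial association scheme are log-concave, that is, $m_j^2\geq m_{j-1}m_{j+1}$ for $1\leq j\leq d-1$. Together with our bound, this shows that the multiplicities grow exponentially from both ends.

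\begin{corollary}
If $d\geq900$, then $m_j\geq2^{\min(j,\,d-j)/20}$ for $0\leq j\leq d$.
\end{corollary}
\begin{proof}
Let $m_r$ be the largest multiplicity. The multiplicities sum to $|X|$. So Corollary \ref{cor:X} and Theorem \ref{thm:MW} give
\[
\log_2m_r\;\geq\;\frac{d-7}{18}-\frac12\log_2\frac{d+1}2\;\geq\;\frac d{20},
\]
where the last step uses $d\geq900$. The function $j\mapsto\log_2m_j$ is concave, and it is nonnegative at $j=0$ and $j=d$. Hence it is at least $j/20$ for $j\leq r$, and at least $(d-j)/20$ for $j\geq r$.
\end{proof}

\begin{corollary}
For distinct $y,z\in X$, the angle between $\hat y$ and $\hat z$ exceeds $1/(101\,m)$.
\end{corollary}
\begin{proof}
Let $\delta$ be the smallest such angle. By (\ref{eq:gram}) and Lemma \ref{lem:cols}, we have $\delta>0$ and $\cos\delta=\theta^*_a/m$ for some $a\geq1$. Consider the graph with adjacency matrix $A_a$. By (\ref{eq:PQ}) we have $A_aE_1=(k_a\cos\delta)E_1$. So for each $y$, the vectors $\hat z$ of the neighbors $z$ of $y$ sum to $(k_a\cos\delta)\hat y$.

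Add these equations over a connected component of the graph. Since $\cos\delta\neq1$, the vectors of that component sum to zero. Hence the component contains vertices $y,z$ with $\langle\hat y,\hat z\rangle<0$.

Along a path from $y$ to $z$, the angle with $\hat y$ starts at $0$, grows by at most $\delta$ at each step, and ends above $\pi/2$. It takes at most $d$ positive values, so $d\delta>\pi/2$. Theorem \ref{thm:main}(ii) now gives $\delta>\pi/(316\,m)>1/(101\,m)$.
\end{proof}

\noindent For the last application, let $Y$ be a spherical $t$-design in the unit sphere of $\R^m$, with exactly $s\geq2$ inner products between distinct points. If $t\geq2s-2$, then these inner products define a $Q$-polynomial association scheme on $Y$, with $s$ classes and first multiplicity $m$; see \cite[Theorem 7.4]{DGS} and \cite{BB}. Theorem \ref{thm:main} therefore gives the following.

\begin{corollary}
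With the above notation, assume $m\geq3$ and $t\geq2s-2$. Then $s<158\,m$ and $|Y|<433^m$.
\end{corollary}

\section{Directions for further research}

Our results give the order of growth, but not the extremal schemes. In the problems below, $\X$ is $Q$-polynomial with $m\geq3$.

\begin{problem}\rm
Decide whether $d\leq m$ and $2^d\leq|X|$ always hold. The hypercubes attain equality in both.
\end{problem}

\begin{problem}\rm
Fix a constant $C$, and assume that $|X|\leq C^d$ and that $d$ is large in terms of $C$. Must $\X$ be $P$-polynomial? For primitive schemes this is a case of the conjecture of Bannai and Ito mentioned in the Introduction, which the present paper does not settle.
\end{problem}

\begin{problem}\rm
Decide whether the smallest angle between the vectors $\hat y$ is at least $c/\sqrt m$ for an absolute constant $c>0$. This is the order attained by the hypercubes.
\end{problem}

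\begin{problem}\rm
Find the best exponent in Theorem \ref{thm:eig} for $\K=\Q$. Are the matrices that come closest to it always members of Leonard pairs?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BDKM} S.~Bang, A.~Dubickas, J.~H.~Koolen, V.~Moulton. There are only finitely many distance-regular graphs of fixed valency greater than two. {\it Adv. Math.} 269 (2015) 1--55.

\bibitem{BHK} S.~Bang, A.~Hiraki, J.~H.~Koolen. Improving diameter bounds for distance-regular graphs. {\it European J. Combin.} 27 (2006) 79--89.

\bibitem{BB} Ei.~Bannai, Et.~Bannai. A survey on spherical designs and algebraic combinatorics on spheres. {\it European J. Combin.} 30 (2009) 1392--1425.

\bibitem{BI} E.~Bannai, T.~Ito. {\it Algebraic Combinatorics I: Association Schemes}. Benjamin/Cummings, Menlo Park, 1984.

\bibitem{BP} E.~Bombieri, J.~Pila. The number of integral points on arcs and ovals. {\it Duke Math. J.} 59 (1989) 337--357.

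\bibitem{Cox} H.~S.~M.~Coxeter. Frieze patterns. {\it Acta Arith.} 18 (1971) 297--310.

\bibitem{DGS} P.~Delsarte, J.~M.~Goethals, J.~J.~Seidel. Spherical codes and designs. {\it Geom. Dedicata} 6 (1977) 363--388.

\bibitem{God} C.~D.~Godsil. Bounding the diameter of distance-regular graphs. {\it Combinatorica} 8 (1988) 333--343.

\bibitem{GZ} G.~Greaves, H.~Zhu. Quantum entropy and the Bannai--Ito multiplicity conjecture. Preprint (2026), arXiv:2609.12573.

\bibitem{KN} H.~Kurihara, H.~Nozaki. A characterization of $Q$-polynomial association schemes. {\it J. Combin. Theory Ser. A} 119 (2012) 57--62.

\bibitem{LRS} D.~G.~Larman, C.~A.~Rogers, J.~J.~Seidel. On two-distance sets in Euclidean space. {\it Bull. London Math. Soc.} 9 (1977) 261--267.

\bibitem{MMW} W.~J.~Martin, M.~Muzychuk, J.~Williford. Imprimitive cometric association schemes: constructions and analysis. {\it J. Algebraic Combin.} 25 (2007) 399--415.

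\bibitem{MW} W.~J.~Martin, J.~S.~Williford. There are finitely many $Q$-polynomial association schemes with given first multiplicity at least three. {\it European J. Combin.} 30 (2009) 698--704.

\bibitem{MoW} G.~E.~Moorhouse, J.~Williford. Double covers of symplectic dual polar graphs. {\it Discrete Math.} 339 (2016) 571--588.

\bibitem{Py} L.~Pyber. A bound for the diameter of distance-regular graphs. {\it Combinatorica} 19 (1999) 549--553.

\bibitem{Suz} H.~Suzuki. Association schemes with multiple $Q$-polynomial structures. {\it J. Algebraic Combin.} 7 (1998) 181--196.

\bibitem{Ter} P.~Terwilliger. Two linear transformations each tridiagonal with respect to an eigenbasis of the other; the $TD$-$D$ canonical form and the $LB$-$UB$ canonical form. {\it J. Algebra} 291 (2005) 1--45.

\end{thebibliography}

\end{document}
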